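\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{conv}{Convention}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Gen}{\mathcal S}
\newcommand{\Rel}{\mathcal R}
\newcommand{\rv}{\curvearrowright}
\newcommand{\ii}{^{-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ww}{\mathbf w}
\newcommand{\cl}[1]{\overline{#1}}

\title{Complete presentations by peak elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dehornoy proved that a right homogeneous positive presentation is complete for right reversing exactly when its generators satisfy the cube condition. We give a short, self-contained proof of this criterion in its original generality. Signed words are read as walks in the Cayley graph of the monoid, and the criterion follows by examining one highest peak of a minimal counterexample. No reversing sequence has to be decomposed. The same argument also yields Dehornoy's later criterion in terms of grids.
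\end{abstract}

\maketitle

\section*{Introduction}

Word reversing replaces a factor $s\ii t$ of a signed word by $vu\ii$ whenever $sv=tu$ is a relation of a given presentation. The presentation is called complete if this process accounts for every common right multiple in the associated monoid. In that case, properties such as left cancellativity can be decided by inspecting the relations. The main result of Dehornoy's paper~\cite[Prop.~4.4]{Dgp} makes completeness checkable: under a Noetherianity assumption called $r$-homogeneity, it is equivalent to a condition on triples of generators, the cube condition. The purpose of this note is to give a simpler proof of that result. As in~\cite{Dgp}, the presentation may be infinite, it may contain any number of relations with given initial letters, and lengths may be arbitrary ordinals. Neither cancellativity nor termination of reversing is assumed.

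The criterion descends from the work of Garside~\cite{Gar} and of Brieskorn and Saito~\cite{BrS} on braid and Artin monoids, through the case of complemented presentations~\cite{Dff}. Its proof in~\cite{Dgp} has two layers. The first is a lemma that splits a reversing of a product into three reversings (Lemma~1.7 there), together with its consequences (Lemmas~1.8 and~1.10, Props.~1.9 and~3.3). The second is a transfinite induction containing two further inductions, one on the length of a derivation and one on the length of words (Lemmas~4.5--4.7). The later treatments known to us also rely on splitting reversing diagrams. This is so for the version for categories in~\cite[Sec.~II.4]{Fou}, and for the variant criterion of~\cite{Dca}, which is proved by nested inductions on grids. For the complemented case, see also the alternative proof in~\cite[Exercise~23]{Add} and the recent account in~\cite{Mel}; for the general background, see~\cite{Dia}. The work needed to connect grids rigorously with rewriting, even for braids, can be seen in Fechtner's formalization~\cite{Fec}.

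We avoid splitting by proving a stronger statement, about all signed words rather than those of the form $u\ii v$, and by recording an element of the monoid at every position of the word. A signed word then becomes a walk that goes up and down in the Cayley graph, a reversing step removes a peak, and the claim is that all peaks can be removed. In a minimal counterexample, consider the arrows leaving a highest peak. The cube condition makes the relation ``the peak formed by these two arrows can be removed'' transitive, and the definition of a presented monoid then forces it to hold for every pair of arrows. This is the whole argument.

Its ingredients have precedents. Propagating a property of initial letters along a derivation is the method of~\cite{Gar}, and our use of the cube condition for this purpose is that of~\cite[Lemma~4.6]{Dgp}. Reversing is pictured on paths of a Cayley graph in~\cite[Sec.~1]{Dgp}, and is studied on such paths for braids in~\cite{DeW}. Replacing a peak by lower ones is a standard way of proving Newman's lemma~\cite{New}; compare the orderings of~\cite{DeM, BDH} and, for rewriting methods in neighbouring settings,~\cite{CuM, EnK}. What we contribute is the combination, in which the first layer above shrinks to two observations of a few lines and the second to one extremal choice. No result from the literature is used in the proof.

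Sec.~\ref{S:rev} introduces reversing and walks, and Sec.~\ref{S:cube} expresses completeness and the cube condition as inclusions of sets. The criterion is proved in Sec.~\ref{S:crit}. In Sec.~\ref{S:more} we deduce left cancellativity and recover the criterion of~\cite{Dca}.

\begin{conv}
We treat right reversing only, and keep the prefix $r$- of~\cite{Dgp}; the left versions are mirror images. The symbols $q,s,t$ denote generators, $u,v,w$ positive words, $\ww$ a signed word, and $m,p,x,y,z$ elements of the monoid. Statement numbers in~\cite{Dgp} refer to the arXiv text of 2001.
\end{conv}

\section{Reversing}\label{S:rev}

Throughout, $(\Gen,\Rel)$ is a \emph{positive presentation}: $\Gen$ is a nonempty set, and $\Rel$ is a set of unordered pairs of nonempty words of~$\Gen^*$, called relations and written $u=v$. Let $\equiv$ be the congruence they generate, and put $M=\Gen^*/{\equiv}$. We write $\cl u$ for the class of~$u$, and abbreviate $\cl u\,x$ to~$ux$. Two words are equivalent exactly when they are joined by a \emph{derivation}, that is, a finite sequence of words in which each step replaces one side of a relation by the other. In particular, the empty word~$\e$ is equivalent only to itself.

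A \emph{signed word} is a word on $\Gen\cup\Gen\ii$, where $\Gen\ii$ is a disjoint copy of~$\Gen$. For $u=s_1\cdots s_n$ we put $u\ii=s_n\ii\cdots s_1\ii$. A \emph{fraction} is a signed word $vu\ii$ with $u,v\in\Gen^*$, or, equivalently, a signed word with no factor of the form~$s\ii t$.

\begin{defi}
We call $s\ii t\to vu\ii$ a \emph{rule} if $sv=tu$ is a relation, or if $s=t$ and $u=v=\e$; in the second case the rule is a \emph{deletion}. We write $\ww\rv\ww'$, and say that $\ww$ \emph{reverses} to~$\ww'$, if $\ww'$ is obtained from~$\ww$ by applying rules to factors finitely many times, possibly zero.
\end{defi}

\begin{rema}
In~\cite{Dgp} one may also delete $u\ii u$ in one step, or replace $u\ii v$ by $v'{u'}\ii$ when $u,v$ are nonempty and $uv'=vu'$ is a relation. This gives the same relation~$\rv$. Indeed, $u\ii u$ can be deleted letter by letter, and for $u=su_0$, $v=tv_0$ we have $u\ii v\rv u_0\ii u_0v'{u'}\ii v_0\ii v_0\rv v'{u'}\ii$.
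\end{rema}

Draw an arrow labelled~$s$ from $sx$ down to~$x$, for all $s\in\Gen$ and $x\in M$. We read a positive letter as a move down an arrow, and a negative letter as a move up an arrow.

\begin{defi}
A \emph{walk} from $x_0$ to $x_n$ consists of a signed word~$\ww$ of length~$n$, its \emph{label}, and a sequence $(x_0,\dots,x_n)$ in~$M$, its \emph{vertices}, such that $x_{i-1}=sx_i$ if the $i$-th letter of~$\ww$ is~$s$, and $x_i=sx_{i-1}$ if it is~$s\ii$. We put
\begin{align*}
W(\ww)&=\{(x,y) : \text{some walk labelled $\ww$ goes from $x$ to $y$}\},\\
V(\ww)&=\{(x,y) : (x,y)\in W(\ww') \text{ for some fraction $\ww'$ with $\ww\rv\ww'$}\}.
\end{align*}
\end{defi}

Directly from the definition,
\begin{equation}\label{E:W}
W(u\ii v)=\{(x,y) : ux=vy\},\qquad W(vu\ii)=\{(vz,uz) : z\in M\}.
\end{equation}
No rule applies to a fraction, so $s\ii t$ can reach a fraction only in exactly one step. Hence
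\begin{equation}\label{E:V}
V(s\ii t)=\{(vz,uz) : s\ii t\to vu\ii \text{ is a rule and } z\in M\}.
\end{equation}

\begin{lemm}\label{L:mono}
If $\ww\rv\ww'$, then $V(\ww')\subseteq V(\ww)$ and $W(\ww')\subseteq W(\ww)$. Consequently $V(\ww)\subseteq W(\ww)$ for every~$\ww$.
\end{lemm}

\begin{proof}
The inclusion for $V$ holds because $\rv$ is transitive. For a rule $s\ii t\to vu\ii$ we have $svz=tuz$ for all~$z$, so $W(vu\ii)\subseteq W(s\ii t)$ by~\eqref{E:W}. Thus a part of a walk labelled $vu\ii$ can be replaced by a part labelled $s\ii t$ with the same ends. This gives the inclusion for~$W$, and the last assertion follows from it.
\end{proof}

\begin{lemm}\label{L:first}
If $(x,y)\in V(v\ii s\ii tu)$, then $(vx,uy)\in V(s\ii t)$.
\end{lemm}

\begin{proof}
A reversing of $v\ii s\ii tu$ to a fraction must begin with a rule $s\ii t\to\ww$ applied in the middle. So, for some such rule, $(x,y)$ lies in $V(v\ii\ww u)$, hence in $W(v\ii\ww u)$. This means $(vx,uy)\in W(\ww)$, and $W(\ww)\subseteq V(s\ii t)$.
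\end{proof}

\section{Completeness and the cube condition}\label{S:cube}

The definitions of this section are those of~\cite[Defs.~2.1, 3.1 and~4.1]{Dgp}.

\begin{defi}
For $u,v,u',v'$ in~$\Gen^*$, consider the statement
\begin{equation}\label{E:fact}
u\ii v\rv v''{u''}\ii,\quad u'\equiv u''w'',\quad v'\equiv v''w''
\quad\text{for some $u'',v'',w''\in\Gen^*$.}
\end{equation}
The presentation is \emph{$r$-complete} if \eqref{E:fact} holds whenever $uv'\equiv vu'$. It satisfies the \emph{$r$-cube condition} at $u,v,w$ if $u\ii ww\ii v\rv v'{u'}\ii$ implies~\eqref{E:fact}. It satisfies the \emph{strong $r$-cube condition} at $u,v,w$ if $u\ii ww\ii v\rv v'{u'}\ii$ implies $(uv')\ii(vu')\rv\e$. Either condition holds \emph{on} a set of words if it holds at all triples from that set.
\end{defi}

By~\eqref{E:W}, statement~\eqref{E:fact} says precisely that $(\cl{v'},\cl{u'})\in V(u\ii v)$. So $r$-completeness means
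\begin{equation}\label{E:comp}
W(u\ii v)\subseteq V(u\ii v)\qquad\text{for all $u,v\in\Gen^*$}.
\end{equation}
Similarly, since $V(u\ii v)$ is closed under $(x,y)\mapsto(xz,yz)$, the $r$-cube condition at $u,v,w$ means
\begin{equation}\label{E:cube}
V(u\ii ww\ii v)\subseteq V(u\ii v).
\end{equation}

\begin{defi}
The presentation is \emph{$r$-homogeneous} if there is a map~$\lambda$ from $\Gen^*$ to the ordinals that is constant on $\equiv$-classes and satisfies $\lambda(su)>\lambda(u)$ for all $s\in\Gen$ and $u\in\Gen^*$.
\end{defi}

We regard such a $\lambda$ as a map on~$M$ and call $\lambda(x)$ the \emph{height} of~$x$. Height decreases strictly along every arrow.

\section{Recognizing completeness}\label{S:crit}

We can now state and prove Dehornoy's criterion.

\begin{prop}\label{P:main}
For an $r$-homogeneous positive presentation $(\Gen,\Rel)$, the following are equivalent:

{\rm(i)} The presentation is $r$-complete;

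{\rm(ii)} The strong $r$-cube condition holds on~$\Gen^*$;

{\rm(iii)} The strong $r$-cube condition holds on~$\Gen$;

{\rm(iv)} The $r$-cube condition holds on~$\Gen$;

{\rm(v)} We have $W(\ww)=V(\ww)$ for every signed word~$\ww$.
\end{prop}

The equivalence of (i)--(iv) is~\cite[Prop.~4.4]{Dgp}, and (v) is the stronger statement that carries the proof. We begin with the implications that do not need homogeneity.

\begin{proof}[Proof of \textup{(v)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)}]
By~\eqref{E:comp}, (v) implies~(i).

Assume (i), and let $u\ii ww\ii v\rv v'{u'}\ii$. By Lemma~\ref{L:mono}, some walk labelled $u\ii ww\ii v$ goes from $\cl{v'}$ to~$\cl{u'}$. If $z$ is its vertex between $w$ and~$w\ii$, then $\cl{uv'}=wz=\cl{vu'}$. Completeness, applied to the four words $uv'$, $vu'$, $\e$, $\e$, gives $(uv')\ii(vu')\rv v''{u''}\ii$ with $u''w''\equiv\e\equiv v''w''$. This forces $u''=v''=\e$, so (ii) holds. Clearly (ii) implies~(iii).

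Assume (iii), and let $s\ii qq\ii t\rv v'{u'}\ii$. Then $(sv')\ii(tu')\rv\e$, so $(1,1)$ lies in $V({v'}\ii s\ii tu')$. Lemma~\ref{L:first} gives $(\cl{v'},\cl{u'})\in V(s\ii t)$, which is~(iv).
\end{proof}

For the remaining implication, call a walk labelled~$\ww$ from $x$ to~$y$ \emph{good} if $(x,y)\in V(\ww)$, and \emph{bad} otherwise. A \emph{peak} of a walk is a part $(x,m,y)$ with a label of the form $s\ii t$, and its height is that of~$m$. A walk without peaks is labelled by a fraction, and is therefore good.

If a peak $(x,m,y)$ is itself a good walk, then by~\eqref{E:V} we can \emph{cut} it: we replace it by a walk that goes down from~$x$ and then up to~$y$, labelled by the right side of a rule. This has two effects on a walk containing the peak.

(a) The ends are unchanged and the label undergoes one reversing step. So, if the new walk is good, then so was the old one, by Lemma~\ref{L:mono}.

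(b) All vertices of the new part, including $x$ and~$y$, are lower than~$m$. So one peak disappears, and any peak that is created is strictly lower.

\begin{proof}[Proof of \textup{(iv)$\Rightarrow$(v)}]
By Lemma~\ref{L:mono}, it suffices to show that every walk is good. Suppose not. Choose a bad walk~$\gamma$ whose highest peak is as low as possible, say of height~$\alpha$, and which, subject to this, has as few peaks of height~$\alpha$ as possible. Then every walk whose vertices all have height less than~$\alpha$ is good.

Fix a peak of~$\gamma$ of height~$\alpha$, and let $m$ be its middle vertex. The arrows leaving~$m$ are the pairs $(s,x)$ with $sx=m$. For two such arrows, write
\[
(s,x)\sim(t,y)\quad\text{if}\quad (x,y)\in V(s\ii t),
\]
that is, if they form a good peak. The deletion rules show that $\sim$ is reflexive.

\smallskip
\emph{Step 1: the relation $\sim$ is transitive} (Fig.~\ref{F:cut}). Let $(s,x)\sim(q,z)\sim(t,y)$, and consider the walk $(x,m,z,m,y)$ labelled $s\ii qq\ii t$. Cut its two peaks. By~(b), all vertices of the resulting walk have height less than~$\alpha$, so this walk is good. By~(a) and the cube condition~\eqref{E:cube},
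\[
(x,y)\in V(s\ii qq\ii t)\subseteq V(s\ii t).
\]

\smallskip
\emph{Step 2: any two arrows leaving $m$ are related.} Every word representing~$m$ is nonempty, so it has the form~$sw$ and determines an arrow $(s,\cl w)$. Every arrow leaving~$m$ arises in this way, and any two words representing~$m$ are joined by a derivation. By Step~1, it is therefore enough to consider two words that differ by one application of a relation. If that application does not involve the first letter, the two arrows are equal. If it does, the words are $svw$ and $tuw$ for some relation $sv=tu$, and $(s,\cl{vw})\sim(t,\cl{uw})$ by~\eqref{E:V}.

\smallskip
By Step~2, the chosen peak of~$\gamma$ is good. Cut it. The new walk is bad by~(a). By~(b), it has no peak higher than~$\alpha$, and fewer peaks of height~$\alpha$ than~$\gamma$. This contradicts the choice of~$\gamma$.
\end{proof}

\begin{figure}[htb]
\begin{tikzpicture}[>=stealth]
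\node (x) at (0,1.1) {$x$};
\node (m) at (1.6,2.3) {$m$};
\node (z) at (3.2,1.1) {$z$};
\node (n) at (4.8,2.3) {$m$};
\node (y) at (6.4,1.1) {$y$};
\node (a) at (1.6,0) {$\bullet$};
\node (b) at (4.8,0) {$\bullet$};
\draw[->] (m) -- node[above left] {$s$} (x);
\draw[->] (m) -- node[above right] {$q$} (z);
\draw[->] (n) -- node[above left] {$q$} (z);
\draw[->] (n) -- node[above right] {$t$} (y);
\draw[->,dashed] (x) -- (a);
\draw[->,dashed] (z) -- (a);
\draw[->,dashed] (z) -- (b);
\draw[->,dashed] (y) -- (b);
\end{tikzpicture}
\caption{After two cuts, the (dashed) walk lies below $m$}\label{F:cut}
\end{figure}

The proof of Prop.~\ref{P:main} is complete. The next example shows how Step~1 can fail without the cube condition.

\begin{exam}
Take the presentation $(a,b,c,d\,;\,ab=bc=ca,\ ba=ad=db)$ of~\cite[Example~5.1]{Dgp}, and $m=\cl{aba}$. The relations $ca=ab$ and $ad=db$ give
\[
(c,\cl{aa})\sim(a,\cl{ba})=(a,\cl{db})\sim(d,\cl{bb}).
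\]
There is no rule for $c\ii d$, so the two outer arrows are not related, and the presentation is not $r$-complete.
\end{exam}

\section{Further consequences}\label{S:more}

The best known application of the criterion (see \cite[Prop.~6.1]{Dgp}) can be read off from~(v).

\begin{coro}
Assume that $(\Gen,\Rel)$ is $r$-homogeneous, satisfies the $r$-cube condition on~$\Gen$, and has no relation $sv=su$ with $u\neq v$. Then $M$ is left cancellative.
\end{coro}

\begin{proof}
If $sx=sy$, then $(x,y)\in W(s\ii s)=V(s\ii s)$. Every rule $s\ii s\to vu\ii$ has $u=v$, so $x=y$ by~\eqref{E:V}.
\end{proof}

In the proof of (iv)$\Rightarrow$(v), the cube condition entered only in Step~1. Any other reason for transitivity therefore gives another criterion.

\begin{prop}\label{P:grid}
An $r$-homogeneous positive presentation is $r$-complete if and only if $V(s\ii w)=V(s\ii w')$ for every generator~$s$ and every relation $w=w'$.
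\end{prop}

\begin{proof}
For a relation $w=w'$ we have $W(s\ii w)=W(s\ii w')$ by~\eqref{E:W}, so the condition is necessary by Prop.~\ref{P:main}.

For the converse we only have to redo Step~1. Let $(s,x)\sim(q,z)\sim(t,y)$. By~\eqref{E:V}, there are a rule $q\ii t\to vu\ii$ and an element~$p$ with $z=vp$ and $y=up$. If the rule is a deletion, then $(q,z)=(t,y)$ and we are done. Otherwise $qv=tu$ is a relation. Consider the walk labelled $s\ii qv$ that goes from $x$ through $m$ and~$z$ down to~$p$. Cutting its only peak leaves a walk below~$m$, which is good. Hence $(x,p)\in V(s\ii qv)=V(s\ii tu)$, and Lemma~\ref{L:first} gives $(x,y)\in V(s\ii t)$.
\end{proof}

In terms of signed words, the hypothesis used in~\cite{Dca} is the following: for every generator~$s$, every relation $w=w'$ (in either order) and every reversing $s\ii w\rv vu\ii$, there is a reversing $s\ii w'\rv v'{u'}\ii$ with $u'\equiv u$ and $v'\equiv v$. By~\eqref{E:W}, this implies $V(s\ii w)=V(s\ii w')$. So Prop.~\ref{P:grid} contains the completeness criterion of that paper as well.

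\end{document}
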